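\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*)}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The Relative Mapping Theorem via Means on Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blank's relative mapping theorem, which identifies the bounded cohomology of a CW-pair isometrically with that of its pair of fundamental groupoids. The inverse isomorphism averages a cochain over the fillings of a simplex. Its construction uses only classical obstruction theory on a single simplex and the amenability of abelian groups. The same construction shows that the hypothesis on higher homotopy groups can be omitted.
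\end{abstract}
\maketitle

\section{Introduction}

The bounded cohomology of a space carries a semi-norm, which in the case of a compact oriented manifold, taken relative to its boundary, determines the simplicial volume. By the mapping theorem of Gromov~\cite{Gr82} and Ivanov~\cite{I87}, absolute bounded cohomology and its semi-norm depend only on the fundamental group. Frigerio and Pagliantini~\cite{FP} proved a version for pairs of connected spaces, and Blank~\cite{Bl} extended it to disconnected spaces and twisted coefficients.

Write $\pi_1(X)$ for the fundamental groupoid of $X$. A CW-pair $(X,A)$ is \emph{$\pi_1$-injective} if $\pi_1(A,a)\to\pi_1(X,a)$ is injective for all $a\in A$. It is \emph{good} if, in addition, $\pi_n(A,a)\to\pi_n(X,a)$ is bijective for all $a\in A$ and $n\geq2$. Neither space needs to be connected or countable. Let $q$ be the map that records the homotopy classes of the edges of a singular simplex. Our aim is a direct proof of the following result.

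\begin{thmi}[Blank's Relative Mapping Theorem, Theorem~\ref{t:good}]\label{t:i1}
Let $(X,A)$ be a good CW-pair and $V$ a Banach $\pi_1(X)$-module. Then $q$ induces an isometric isomorphism
\[
H_b^*(\pi_1(X),\pi_1(A);V')\longrightarrow H_b^*(X,A;V').
\]
\end{thmi}

To invert $q^*$, we average a cochain over singular simplices with prescribed edge classes. These are built skeleton by skeleton. At each step an abelian group acts transitively on the possible choices, so we can average over them. If we also allow one face to be prescribed, the usual prism formula supplies a homotopy to the identity. For a good pair, both operators preserve relative cochains. The absolute mapping theorem is proved along the way and is not assumed.

Averaging first in $A$ and then in $X$ gives more.

\begin{thmi}[Theorem~\ref{t:inj}]\label{t:i2}
Theorem~\ref{t:i1} holds for all $\pi_1$-injective CW-pairs.
\end{thmi}

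The proofs in~\cite{FP,Bl} obtain compatible contractions on the universal covers from Ivanov's towers of principal bundles, and then apply relative homological algebra for pairs. Capovilla~\cite{Ca} treats good pairs with real coefficients through Gromov's theory of multicomplexes~\cite{Gr82,FM}. Here these theories are replaced by Proposition~\ref{p:means}. No auxiliary space or model of $X$ is constructed, and no resolutions are compared.

For pairs that are not good, isomorphisms were known, but were not known to be isometric~\cite{FP,Ca}. A lemma that would remove the hypothesis in the connected case was stated without proof by Park~\cite[Lemma~4.2]{Pa}; see the discussions in~\cite{FP,Bl}. We know of no earlier proof of Theorem~\ref{t:i2}.

Several of the ideas are borrowed. Averaging out the higher homotopy groups is due to Gromov. The closest arguments are Ivanov's proofs of the absolute theorem, which use invariant means compatible with face maps~\cite{I87,I17} and averaging along the stages of a simplicial Postnikov system~\cite{I20}. Our induction can be viewed as the part of the latter that is visible on one simplex, with prescribed faces added. Choosing one simplex in each homotopy class relative to the boundary goes back to Eilenberg and Zilber~\cite{EZ}, and averaging with dual coefficients to Johnson~\cite{Jo}. Iterated means are also used in~\cite[Section~6]{Bl}.

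\subsection*{Structure of the Article}
\emph{Section~2} fixes the cochain complexes and our conventions on means. In \emph{Section~3} we construct the means on fillings. We deduce the absolute mapping theorem in \emph{Section~4}, and Theorems~\ref{t:i1} and~\ref{t:i2} in \emph{Section~5}.

\section{Bounded Cohomology and Means}

\subsection{Bounded Cohomology of Groupoids and Spaces}
A \emph{Banach module} $V$ over a groupoid $\G$ assigns functorially a real Banach space $V_x$ to each object and a linear isometry $V_x\to V_y$ to each morphism $g\colon x\to y$. Its dual $V'$ consists of the spaces $V_x'$, with $(g\lambda)(v)=\lambda(g^{-1}v)$.

The vertices of $\Delta^k$ are called $0,\dots,k$. Every face is identified with a standard simplex by the order of its vertices. Face and degeneracy operators are denoted by $d_i$ and $s_i$.

\begin{defn}
Let $\G$ be a groupoid and $X$ a CW-complex.
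\begin{enumerate}
\item A simplex $b\in N_k\G$ of the \emph{nerve} consists of objects $b(0),\dots,b(k)$ and morphisms $b_{ij}\colon b(j)\to b(i)$ with $b_{ij}b_{jl}=b_{il}$ for all $i,j,l$. The face $d_ib$ omits the index $i$.
\item For a singular simplex $\sigma\in S_k(X)$, let $\sigma_{ij}$ be the class in $\pi_1(X)$ of its edge from $j$ to $i$. This defines a simplicial map $q\colon S_*(X)\to N_*\pi_1(X)$.
\item Let $V$ be a Banach module over $\G$, respectively $\pi_1(X)$. The space $C_b^k(\G;V)$, respectively $C_b^k(X;V)$, consists of the bounded functions $z\mapsto c(z)\in V_{z(0)}$ on $N_k\G$, respectively $S_k(X)$. It carries the supremum norm, and
\begin{equation}\label{e:delta}
\delta c(z)=z_{01}\cdot c(d_0z)+\sum_{i\geq1}(-1)^i c(d_iz).
\end{equation}
\item For a subgroupoid $\A$ or a subcomplex $A$, the cochains vanishing on $N_*\A$ or $S_*(A)$ are called \emph{relative}. Their cohomology, with the quotient semi-norm, is $H_b^*(\G,\A;V)$ or $H_b^*(X,A;V)$.
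\end{enumerate}
\end{defn}

The map $q^*c=c\circ q$ is a norm non-increasing cochain map. If $(X,A)$ is $\pi_1$-injective, then $\pi_1(A)$ is a subgroupoid of $\pi_1(X)$, and $q^*$ preserves relative cochains.

\begin{rem}
These are the complexes of~\cite{Bl}. There, cochains are bounded equivariant functions of composable strings $(g_0,\dots,g_k)$, respectively of pairs $(\widetilde\sigma,x)$ of a simplex and a point in one component of $\widetilde X$, modulo deck transformations. Each such element is uniquely a translate of one of the form $(\id,b_{01},\dots,b_{k-1,k})$, respectively $(\widetilde\sigma,\widetilde\sigma(0))$. These representatives correspond bijectively to $N_k\G$ and $S_k(X)$. Evaluation on them is an isometric isomorphism, commutes with restriction, and turns the coboundary into~\eqref{e:delta}. It turns the dual of the chain map $\Phi$ of~\cite[Section~8]{Bl} into $q^*$. Thus the canonical isomorphism of~\cite{Bl} is the inverse of the map in Theorem~\ref{t:i1}.
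\end{rem}

\subsection{Means}
A \emph{mean} on a set $E$ is a positive linear functional $\varphi\mapsto\int\varphi\,d\mu$ on $\ell^\infty(E)$ with $\int1\,d\mu=1$. A map $p\colon E\to E'$ pushes it forward by $\int\psi\,d(p_*\mu)=\int\psi\circ p\,d\mu$. Every abelian group has a translation invariant mean~\cite{Pat}.

If $W$ is a Banach space and $\varphi\colon E\to W'$ is bounded, we define $\int\varphi\,d\mu\in W'$ by $w\mapsto\int\varphi(e)(w)\,d\mu(e)$. This integral is linear, has norm at most one and fixes constants. It satisfies the same push-forward formula. It commutes with adjoints of bounded operators, and hence with the groupoid action on a dual module.

\begin{rem}\label{r:iterated}
Given invariant means $m_1,\dots,m_r$ on groups $G_1,\dots,G_r$, the \emph{iterated mean}
\[
\varphi\longmapsto\int\!\cdots\!\int\varphi(g_1,\dots,g_r)\,dm_r(g_r)\cdots dm_1(g_1)
\]
on their product is invariant. It may depend on the order of the factors. However, integration over a variable that does not occur has no effect. So its push-forward to a subproduct is the iterated mean of the remaining factors, in the induced order.
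\end{rem}

\section{Means on Fillings}

In this section, $X$ is a CW-complex. For each $n\geq1$, choose one representative in every class of singular $n$-simplices under homotopy relative to $\partial\Delta^n$, and call it \emph{standard}. The choice is arbitrary; in particular, faces of standard simplices need not be standard.

\subsection{Frames and Fillings}
A frame prescribes a map on some faces and the homotopy classes of some further edges.

\begin{defn}
A \emph{block complex} in $\Delta^k$ is a possibly empty union of pairwise disjoint faces, called its \emph{blocks}. A \emph{$k$-frame} $\xi=(L,K,f,b)$ in $X$ consists of
\begin{enumerate}
\item block complexes $K\subset L$ in $\Delta^k$ with the same vertices;
\item a continuous map $f\colon K\to X$;
\item morphisms $b_{ij}\colon f(j)\to f(i)$ in $\pi_1(X)$, for $i,j$ in a common block of $L$, such that $b_{ij}b_{jl}=b_{il}$ and $f$ induces $b$.
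\end{enumerate}
Here a map \emph{induces $b$} if, on each edge from $j$ to $i$ in its domain, it represents $b_{ij}$. The faces of $L$ not contained in $K$ are \emph{free}. A \emph{filling} of $\xi$ is a continuous extension $L\to X$ of $f$ that induces $b$ and is standard on every free face. We write $E(\xi)$ for the set of fillings.
\end{defn}

Restriction to the $i$-th face of $\Delta^k$ gives a $(k-1)$-frame $d_i\xi$ and a map $d_i\colon E(\xi)\to E(d_i\xi)$. A frame is \emph{full} if $L=\Delta^k$. Only full frames are needed for Theorem~\ref{t:i1}.

Fix a frame, and let $L_n$ be the union of $K$ and the $n$-skeleton of $L$. For $n\geq2$, the morphisms $b_{ij}$ make the abelian groups $\pi_n(X,f(j))$ into a local system $\pi_n$ on $L$, trivial on each block. Its simplicial cochain groups are
\[
C^p(L,K;\pi_n)=\prod_{F\text{ a free $p$-face}}\pi_n(X,f(\min F)).
\]
All components of $K$ and $L$ are simplices, so the exact sequence of the pair gives
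\begin{equation}\label{e:acyclic}
H^p(L,K;\pi_n)=0\qquad\text{for }p\geq2.
\end{equation}

We use the following classical facts of obstruction theory, see~\cite[Section~V.5]{Wh} or~\cite[Chapter~7]{DK}. Let $n\geq2$, and let $u\colon L_{n-1}\to X$ be an extension of $f$ that induces $b$ and extends over $L_n$. Let $T_u$ be the set of its extensions to $L_n$, modulo homotopy relative to $L_{n-1}$.
\begin{enumerate}[label=(O\arabic*)]
\item The group $C^n(L,K;\pi_n)$ acts simply transitively on $T_u$. The class $v+a$ is obtained by adding the sphere $a(F)$ to $v|_F$, separately on each free $n$-face $F$.
\item Each $v\in T_u$ has an obstruction cocycle $o(v)\in C^{n+1}(L,K;\pi_n)$, which vanishes if and only if $v$ extends over $L_{n+1}$. With suitable sign conventions, $o(v+a)=o(v)+\delta a$.
\end{enumerate}
Only the case of a simply connected target is involved: the components of $L_n$ are simply connected, so on each block all these maps lift to a universal cover.

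\subsection{Construction of the Means}

\begin{prop}\label{p:means}
For every frame $\xi$ in $X$, the set $E(\xi)$ is non-empty. There are means $\mu_\xi$ on these sets such that
\[
(d_i)_*\mu_\xi=\mu_{d_i\xi}\qquad\text{for all $\xi$ and $i$.}
\]
\end{prop}

\begin{proof}
For $n\geq1$, let $E_n(\xi)$ be the set of maps $L_n\to X$ that extend $f$, induce $b$, are standard on the free faces in $L_n$, and admit a continuous extension over $L_{n+1}$. For a $k$-frame and $n\geq k$, this is $E(\xi)$. We construct means $\mu^n_\xi$ on $E_n(\xi)$, compatible with all $d_i$, by induction on $n$.

There is exactly one standard path in each class $b_{ij}$. The resulting map on $L_1$ extends over $L_2$, because $b_{ij}b_{jl}=b_{il}$. So $E_1(\xi)$ is a single point, and $\mu_\xi^1$ is its unique mean. Now let $n\geq2$.

\emph{The choices form an orbit.} Let $u\in E_{n-1}(\xi)$. Every class in $T_u$ has exactly one representative that is standard on the free $n$-faces, and we identify the class with it. The fibre of the restriction $E_n(\xi)\to E_{n-1}(\xi)$ over $u$ is then $\{v\in T_u\mid o(v)=0\}$. By (O1), (O2) and~\eqref{e:acyclic} for $p=n+1$, this set is non-empty and is an orbit of the group of $n$-cocycles. By~\eqref{e:acyclic} for $p=n$, it therefore equals
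\[
\{v_u+\delta g\mid g\in G_\xi\},\qquad G_\xi:=C^{n-1}(L,K;\pi_n),
\]
for any of its elements $v_u$.

\emph{Averaging over the orbit.} Choose an invariant mean on $\pi_n(X,x)$ for each $x\in X$, independently of $\xi$. Order the free $(n-1)$-faces lexicographically, and let $m_\xi$ be the corresponding iterated mean on $G_\xi$. Define
\begin{equation}\label{e:mean}
\int\varphi\,d\mu_\xi^n:=\int_{E_{n-1}(\xi)}\Bigl(\int_{G_\xi}\varphi(v_u+\delta g)\,dm_\xi(g)\Bigr)\,d\mu_\xi^{n-1}(u).
\end{equation}
Since $m_\xi$ is invariant, the inner integral does not depend on the choice of $v_u$ in the fibre.

\emph{Compatibility with faces.} The restriction $d_i\colon G_\xi\to G_{d_i\xi}$ forgets the factors of the faces containing $i$. The other factors keep their base points and their order. Hence $(d_i)_*m_\xi=m_{d_i\xi}$ by Remark~\ref{r:iterated}. Moreover, $d_i(v+\delta g)=d_iv+\delta(d_ig)$, because the action is defined face by face and restriction commutes with $\delta$. For $\varphi=\psi\circ d_i$, the inner integral in~\eqref{e:mean} is thus
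\[
\int_{G_{d_i\xi}}\psi(d_iv_u+\delta g')\,dm_{d_i\xi}(g').
\]
As $d_iv_u$ lies in the fibre over $d_iu$, this is the inner integral for $d_i\xi$ and $\psi$ at the point $d_iu$. The induction hypothesis now gives $(d_i)_*\mu_\xi^n=\mu_{d_i\xi}^n$.

For $n>k$ the fibres are single points, so the means $\mu_\xi^n$ stabilise. We let $\mu_\xi$ be their eventual value.
\end{proof}

\begin{cor}\label{c:average}
Let $V$ be a Banach $\pi_1(X)$-module. For $c\in C_b^k(X;V')$ and a full $k$-frame $\xi=(\Delta^k,K,f,b)$, set
\[
\overline c(\xi):=\int_{E(\xi)}c\,d\mu_\xi\in V'_{f(0)}.
\]
Then $\|\overline c(\xi)\|\leq\|c\|_\infty$. For every full $(k+1)$-frame $\xi$ with edge classes $b$, we have
\begin{equation}\label{e:bar}
\overline{\delta c}(\xi)=b_{01}\cdot\overline c(d_0\xi)+\sum_{i\geq1}(-1)^i\,\overline c(d_i\xi).
\end{equation}
\end{cor}

\begin{proof}
Every filling $\sigma$ satisfies $\sigma_{01}=b_{01}$. Integrate~\eqref{e:delta} and apply Proposition~\ref{p:means}.
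\end{proof}

\section{The Absolute Mapping Theorem}

In this section, we write down a homotopy inverse of $q^*$. Let $X$ be a CW-complex and $V$ a Banach $\pi_1(X)$-module.

\begin{defn}\label{d:operators}
For $b\in N_k\pi_1(X)$, let $\langle b\rangle$ be the full frame with edge classes $b$ in which $K$ consists of the vertices only. For $\sigma\in S_k(X)$ and $-1\leq j\leq k$, let $[\sigma]_j$ be the full frame $(\Delta^k,K,\sigma|_K,q\sigma)$, where $K$ consists of the face spanned by $0,\dots,j$ and the remaining vertices. Define
\begin{align*}
M\colon C_b^k(X;V')&\longrightarrow C_b^k(\pi_1(X);V'), & Mc(b)&=\overline c(\langle b\rangle),\\
h\colon C_b^{k+1}(X;V')&\longrightarrow C_b^k(X;V'), & hc(\sigma)&=\sum_{j=0}^k(-1)^j\,\overline c([s_j\sigma]_j),
\end{align*}
and let $h=0$ on $C_b^0(X;V')$.
\end{defn}

\begin{thm}[Absolute Mapping Theorem]\label{t:abs}
The map $M$ is a norm non-increasing cochain map, and
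\[
Mq^*=\id,\qquad h\delta+\delta h=q^*M-\id.
\]
Hence $q^*$ induces an isometric isomorphism $H_b^*(\pi_1(X);V')\to H_b^*(X;V')$.
\end{thm}

\begin{proof}
The first claim follows from Corollary~\ref{c:average} and $d_i\langle b\rangle=\langle d_ib\rangle$. Every filling $\sigma$ of $\langle b\rangle$ satisfies $q\sigma=b$, so $Mq^*=\id$.

By definition, $d_i[\sigma]_j$ equals $[d_i\sigma]_{j-1}$ for $i\leq j$ and $[d_i\sigma]_j$ for $i>j$. The simplicial identities therefore give
\[
d_i[s_j\sigma]_j=
\begin{cases}
[s_{j-1}d_i\sigma]_{j-1}&\text{if }i<j,\\
[\sigma]_{j-1}&\text{if }i=j,\\
[\sigma]_{j}&\text{if }i=j+1,\\
[s_jd_{i-1}\sigma]_j&\text{if }i>j+1.
\end{cases}
\]
Expand $h\delta c(\sigma)$ by~\eqref{e:bar}. The morphism acting on the term $i=0$ is the identity if $j=0$, and $\sigma_{01}$ otherwise. The terms with $i<j$ or $i>j+1$ thus add up to $-\delta hc(\sigma)$. The other terms telescope:
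\[
\sum_{j=0}^k\bigl(\overline c([\sigma]_{j-1})-\overline c([\sigma]_j)\bigr)
=\overline c([\sigma]_{-1})-\overline c([\sigma]_k)=Mc(q\sigma)-c(\sigma).
\]
The last step uses that $[\sigma]_{-1}=\langle q\sigma\rangle$ and that $\sigma$ is the only filling of $[\sigma]_k$.
\end{proof}

\section{The Relative Mapping Theorem}

\subsection{Good Pairs}
For a good pair, it only remains to choose the standard simplices suitably.

\begin{thm}[Relative Mapping Theorem]\label{t:good}
Let $(X,A)$ be a good CW-pair and $V$ a Banach $\pi_1(X)$-module. Then $q^*$ induces an isometric isomorphism
\[
H_b^*(\pi_1(X),\pi_1(A);V')\longrightarrow H_b^*(X,A;V').
\]
\end{thm}

\begin{proof}
Choose the standard representative of a class in $A$ whenever the class contains a simplex in $A$. Then the standard path of every morphism of $\pi_1(A)$ lies in $A$. The exact homotopy sequence gives $\pi_n(X,A,a)=0$ for all $a\in A$ and $n\geq2$. So every simplex of dimension at least two with boundary in $A$ can be deformed into $A$ relative to its boundary. If it is standard, it therefore lies in $A$.

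By induction over the skeleta, all fillings of a frame with $f(K)\subset A$ and all $b_{ij}\in\pi_1(A)$ lie in $A$. This applies to $\langle b\rangle$ for $b\in N_*\pi_1(A)$ and to $[s_j\sigma]_j$ for $\sigma\in S_*(A)$. Hence $M$ and $h$ preserve relative cochains. By the identities of Theorem~\ref{t:abs}, the norm non-increasing maps $q^*$ and $M$ induce mutually inverse maps in relative bounded cohomology.
\end{proof}

\subsection{$\pi_1$-Injective Pairs}
Without the hypothesis on higher homotopy groups, $M$ and $h$ need not preserve relative cochains. We replace $M$ by an operator that does, and obtain bijectivity from the five lemma.

\begin{thm}\label{t:inj}
The conclusion of Theorem~\ref{t:good} holds for every $\pi_1$-injective CW-pair $(X,A)$ and every Banach $\pi_1(X)$-module $V$.
\end{thm}

\begin{proof}
Bounded cochains on $A$ or on $\pi_1(A)$ can be extended by zero, so both pairs have long exact sequences, and $q^*$ maps one to the other. By Theorem~\ref{t:abs} for $X$ and for $A$ and the five lemma, $q^*$ induces a bijection in relative bounded cohomology. It thus suffices to find a norm non-increasing cochain map $R$ that preserves relative cochains and satisfies $Rq^*=\id$.

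Let $b\in N_k\pi_1(X)$. Since $\pi_1(A)$ is a subgroupoid, the condition $b_{ij}\in\pi_1(A)$ is an equivalence relation on the set of $i$ with $b(i)\in A$. The faces spanned by its classes form a block complex $L_b$. We define two frames.
\begin{enumerate}
\item Let $\alpha(b)$ be the frame \emph{in $A$} in which $L=L_b$, the complex $K$ consists of the vertices of $L_b$, and the vertex images and edge classes are those of $b$.
\item For a filling $\tau\colon L_b\to A$ of $\alpha(b)$, let $\beta(b,\tau)$ be the full frame \emph{in $X$} with the vertex images and edge classes of $b$, in which $K$ consists of $L_b$ and the remaining vertices, and $f|_{L_b}=\tau$.
\end{enumerate}
These constructions commute with faces:
\[
d_i\alpha(b)=\alpha(d_ib),\qquad d_i\beta(b,\tau)=\beta(d_ib,d_i\tau).
\]
Let $\mu^A$ denote the means given by Proposition~\ref{p:means} for the space $A$, and set
\[
Rc(b):=\int_{E(\alpha(b))}\overline c(\beta(b,\tau))\,d\mu^A_{\alpha(b)}(\tau).
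\]
Then $R$ is norm non-increasing. Integrating~\eqref{e:bar} and using $(d_i)_*\mu^A_{\alpha(b)}=\mu^A_{\alpha(d_ib)}$ shows that $R\delta=\delta R$. Every filling $\sigma$ of $\beta(b,\tau)$ satisfies $q\sigma=b$, so $Rq^*=\id$.

Finally, let $b\in N_k\pi_1(A)$. Then $L_b=\Delta^k$, and the only filling of $\beta(b,\tau)$ is $\tau$ itself, which lies in $A$. Hence $Rc(b)=0$ for every relative cochain $c$.
\end{proof}

\begin{rem}
Theorem~\ref{t:inj} applies to every compact smooth manifold with $\pi_1$-injective boundary. For instance, let $W$ be a compact hyperbolic manifold of dimension $d\geq4$ with non-empty totally geodesic boundary. The connected sum $W\#(S^2\times S^{d-2})$ has $\pi_1$-injective boundary. The pair is not good, since the boundary is aspherical and the manifold has non-trivial $\pi_2$.
\end{rem}

\end{document}
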